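\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fS}{\mathfrak S}

\title{Calabi--Yau product quotients\\ and the sphere conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kontsevich and Soibelman conjectured that the essential skeleton of a maximally degenerate Calabi--Yau manifold is a sphere. We prove this, in the piecewise linear form asked for by Koll\'ar and Xu, for manifolds of dimension at least five which are birational to the quotient of a product of elliptic curves, abelian surfaces, and K3 surfaces by a finite group preserving each curve and permuting the surfaces.

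We also prove the conjecture for the Calabi--Yau factors of Hilbert schemes of points on Enriques and bielliptic surfaces. These occur in every dimension at least three. No hypothesis is placed on the special fibre. The conjecture for arbitrary Calabi--Yau manifolds remains open.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The dual complex of a type III degeneration of K3 surfaces is a two-sphere \cite{Kul}. Mirror symmetry predicts the same behaviour in every dimension. Let $X$ be a \textit{Calabi--Yau manifold} of dimension $n$ over $\C((t))$: a smooth projective variety which is geometrically connected and simply connected, has trivial canonical bundle, and satisfies $H^i(X,\mathcal O_X)=0$ for $0<i<n$. Its \textit{essential skeleton} $\Sk(X)$, taken after semistable reduction, is the dual complex of a minimal dlt model. One calls $X$ \textit{maximally degenerate} when $\dim\Sk(X)=n$. The \textit{sphere conjecture} of Kontsevich and Soibelman \cite{KS01,KS06} asserts that $\Sk(X)$ is then a sphere, and \cite[Question 7]{KX} asks for a piecewise linear (PL) homeomorphism.

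The skeleton is known to be a simply connected rational homology sphere \cite{KX,NX}. Koll\'ar and Xu deduce the conjecture for $n\leq3$, and for $n=4$ when the special fibre has simple normal crossings \cite[Proposition 8]{KX}. From dimension five onwards one must show that the skeleton is a manifold, and also that its homology has no torsion. This paper does both for the following class.

We say that $X$ is a \textit{product quotient} if, after a finite extension of the ground field, it is birational to
$$(Y_1\times\dots\times Y_r)/G.$$
Here each $Y_j$ is an elliptic curve, an abelian surface, or a K3 surface, and $G$ is a finite group of automorphisms which permutes the factors and sends each one-dimensional factor to itself. The group need not be abelian, and need not fix the origins of the abelian factors.

\begin{maintheorem}\label{thmA}
Let $X$ be a maximally degenerate Calabi--Yau manifold of dimension $n\geq5$. If $X$ is a product quotient, then $\Sk(X)$ is PL homeomorphic to $S^n$.
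\end{maintheorem}

\subsection{Hilbert schemes of points}
Let $S$ be a minimal surface of Kodaira dimension zero and let $m\geq2$. The Beauville--Bogomolov decomposition of the Hilbert scheme $S^{[m]}$ has one simply connected factor. For K3 and abelian surfaces this factor is holomorphic symplectic \cite{Bea}, and its skeleton was computed by Brown and Mazzon \cite{BM}. Oguiso and Schr\"oer \cite[Section 3]{OS} showed that in the other two cases it is a Calabi--Yau manifold, which we denote $X_m(S)$. It has dimension $2m$ if $S$ is an Enriques surface, and $2m-1$ if $S$ is bielliptic.

\begin{maintheorem}\label{thmB}
Let $S$ be an Enriques or bielliptic surface over $\C((t))$ and let $m\geq2$. If $X_m(S)$ is maximally degenerate, then its essential skeleton is a PL sphere.
\end{maintheorem}

In the Enriques case every small deformation of $X_m(S)$ is again of this form \cite{Fan,Hay}. Theorem~\ref{thmB} therefore covers all maximal degenerations within a locally complete family in each even dimension at least four.

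\subsection{The role of rotations}
The skeleton of a product quotient has the form $M/\Gamma$, where $M$ is a product of lines, planes, and two-spheres. Such a space is usually singular, and often has torsion in its homology. We use the smoothness and simple connectivity of $X$ to show that $\Gamma$ is generated by \textit{rotations}, that is, by isometries whose fixed locus has codimension two.

Mikhailova and Lange proved that the quotient of a vector space by a finite rotation group is again a Euclidean space \cite{Lan,Mik}. Their theorem does not apply to $\Gamma$ directly. The stabilisers of a group generated by rotations need not be generated by rotations, and exchanging two spherical factors is not a rotation of the ambient vector space. We remove both difficulties by dividing $M$ by suitable normal subgroups, in a step we call \textit{folding}. When no fold is available the skeleton is governed by a symmetric power of a closed non-orientable surface, and we identify it using a real linear system.

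\subsection{Outline}
Section~\ref{sec:prelim} collects the results we quote. Section~\ref{sec:trop} is purely topological. Sections~\ref{sec:alg} and~\ref{sec:hilb} prove Theorems~\ref{thmA} and~\ref{thmB}, and Section~\ref{sec:ex} gives examples. The arguments need the product structure. In particular, they do not treat an arbitrary finite quotient of an abelian variety.

\subsection{Related literature}
The standard toric degenerations of complete intersections have spherical dual complexes by work of Gross \cite{Gro} and of Haase and Zharkov \cite{HZ}. Those results concern particular degenerations, whereas here the manifold is constrained and the degeneration is arbitrary.

The closest earlier work is \cite{BM}. We take from it the method of computing a skeleton as a finite quotient of a product of skeleta. The new input is the analysis of the groups which can occur in the Calabi--Yau case. The bound on ages in Section~\ref{sec:alg} is the argument of Ito and Reid \cite{IR}. Symmetric powers of non-orientable surfaces were described by Dupont and Lusztig \cite{DL}. For the Klein bottle we use a real form of the identification of a tropical generalised Kummer variety with a linear system on an elliptic curve, which appears in \cite[Section 3.4]{KH} and is credited there to Singh. The spaces $M/\Gamma$ carry polyhedral metrics of non-negative curvature, and so are also related to the Ricci flow smoothing of Bamler and Cabezas-Rivas \cite{BC}. We do not use that work.

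\subsection*{Notation}
The ground field $\Bbbk=\C((t))$ is replaced by finite extensions without comment, so that all objects are defined over $\Bbbk$ and all varieties have semistable reduction. We write $S(V)$ for the unit sphere in a Euclidean vector space $V$, and $\fS_m$ for the symmetric group. A \textit{reflection} (resp.\ \textit{rotation}) of a Euclidean space or sphere is an isometry whose fixed locus is non-empty of codimension one (resp.\ two). Cohomology has integer coefficients unless indicated.

\section{Preliminaries: skeleta and orbit spaces}\label{sec:prelim}

\subsection{Essential skeleta}
Let $X$ be smooth and projective with trivial canonical bundle. The skeleton $\Sk(X)\subset X^{\mathrm{an}}$ is the set of valuations of $\Bbbk(X)$ at which the weight of a volume form is minimal. It is a compact polyhedron and a birational invariant \cite{KS06,MN}. It is the dual complex of a minimal dlt model, and is a deformation retract of $X^{\mathrm{an}}$ \cite{KNX,NX}. Once $X$ has semistable reduction, further finite extensions of $\Bbbk$ do not change it.

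\begin{proposition}\label{prop:facts}
Let $X$ and $Y$ be smooth projective varieties with trivial canonical bundle.
\begin{enumerate}[leftmargin=*]
\item The projections give a PL homeomorphism $\Sk(X\times Y)\cong\Sk(X)\times\Sk(Y)$.
\item If $X$ is birational to $Y/G$ for a finite group $G$, then $\Sk(X)$ is PL homeomorphic to $\Sk(Y)/G$.
\item The skeleton of a maximally degenerate K3 surface is $S^2$. That of a maximally degenerate abelian variety $\mathbb G_m^d/\Lambda$ is the real torus $\R^d/\operatorname{val}(\Lambda)$. Homomorphisms and translations act on this torus through their tropicalisations.
\item There is an $\operatorname{Aut}(X)$-equivariant injection $H^i(\Sk(X),\C)\hookrightarrow H^i(X,\mathcal O_X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Claim (1) is the main theorem of \cite{BM}. For (2), a volume form on $X$ pulls back to a volume form on $Y$. In residue characteristic zero the weight function is compatible with finite extensions of function fields, see \cite{Tem} and \cite[Section 6]{BM}. Hence $\Sk(Y)$ is the preimage of $\Sk(X)$, and $G$ acts transitively on the extensions of each valuation. For (3) see \cite{Kul}, \cite[Section 6.5]{Ber}, and \cite{HN}.

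The map in (4) is induced by the inclusion of the constants into $\mathcal O_{X^{\mathrm{an}}}$, so it is equivariant. If $\mathcal X$ is a semistable model, the map factors through $H^i(\mathcal X,\mathcal O_{\mathcal X})$, which is torsion-free \cite{Ste}. The further map to $H^i(\mathcal X_0,\mathcal O_{\mathcal X_0})$ is the injection of \cite[Lemma 25]{KX}.
\end{proof}

\subsection{Automorphisms of the factors}

\begin{lemma}\label{lem:factor}
Let $Y$ be a maximally degenerate elliptic curve, abelian surface, or K3 surface, and let $g$ be an automorphism of finite order.
\begin{enumerate}[leftmargin=*]
\item The automorphism $g$ multiplies the volume form by $1$ if it preserves the orientation of $\Sk(Y)$, and by $-1$ otherwise.
\item If $g$ fixes a point of $Y$, then it fixes a point of $\Sk(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (1) follows from Proposition~\ref{prop:facts}(4) and Serre duality.

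For (2), choose a $g$-equivariant strict normal crossing model. Its dual complex $\Delta\subset Y^{\mathrm{an}}$ has dimension at most two and contains $\Sk(Y)$. The retraction $Y^{\mathrm{an}}\to\Delta$ is equivariant and is a homotopy equivalence. Thus $\Delta^g\neq\emptyset$, and $Z=\Delta/\Sk(Y)$ is an acyclic complex of dimension at most two.

Suppose $h$ acts on such a complex with prime order $p$. Then $Z^h$ is $\mathbb F_p$-acyclic by Smith theory. Moreover $H_2(Z^h)\subset H_2(Z)=0$, and $H_1(Z^h)\cong H_2(Z,Z^h)$ is free. Hence $Z^h$ is acyclic. By induction on the order of $g$, the set $Z^g$ is acyclic, and in particular connected. If $g$ fixed no point of $\Sk(Y)$, then $Z^g$ would be the disjoint union of $\Delta^g$ and a point.
\end{proof}

\subsection{Piecewise linear topology}
Compact polyhedra which are semialgebraically homeomorphic are PL homeomorphic \cite{SY}. We therefore pass freely between PL and semialgebraic descriptions. We use the classical fact that a finite PL action on $S^2$ is conjugate to an orthogonal action. We also use the Poincar\'e conjecture: a closed PL manifold of dimension $n\neq4$ which is homotopy equivalent to $S^n$ is PL homeomorphic to $S^n$.

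\begin{theorem}[{\cite{Lan}, see also \cite{Mik}}]\label{thm:lange}
Let $F\subset\mathrm O(d)$ be finite. Then $\R^d/F$ is a PL manifold, possibly with boundary, if and only if $F$ is generated by reflections and rotations. In this case $\R^d/F$ is PL homeomorphic to a closed half-space if $F$ contains a reflection, and to $\R^d$ otherwise.
\end{theorem}

Applying the theorem locally shows that every point stabiliser of a finite linear group generated by rotations is itself generated by rotations.

\section{Tropical product quotients}\label{sec:trop}

\subsection{Central definition}
Let $M=\prod_{j\in J}\Sigma_j$, where each $\Sigma_j$ is $\R$, $\R^2$, or the round $S^2$. An isometry of $M$ is \textit{elementary} if it has one of the following types, and is the identity on all remaining factors:
\begin{enumerate}[label=(\alph*)]
\item a rotation of one two-dimensional factor;
\item a reflection in each of two factors;
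\item an involution exchanging two two-dimensional factors.
\end{enumerate}
An elementary isometry preserves orientation, and its fixed locus has codimension two.

\begin{definition}
A \textit{tropical product quotient} is a space $M/\Gamma$, where $\Gamma$ is a discrete group which is generated by elementary isometries and contains a lattice of translations of each Euclidean factor.
\end{definition}

\begin{theorem}\label{thm:top}
Let $B$ be a tropical product quotient of dimension $n\geq5$. If $H^p(B,\Q)=0$ for $0<p<n$, then $B$ is PL homeomorphic to $S^n$.
\end{theorem}

We will use the cohomological hypothesis through the following observation. A non-zero parallel form on a compact Riemannian orbifold is harmonic, so its cohomology class is non-zero. Consequently:
\begin{equation}\label{eq:P}
\text{the group preserves no non-zero parallel form of degree $p$ with $0<p<n$.}
\end{equation}
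Sections~\ref{sec:linear} and~\ref{sec:real} handle two special situations. Section~\ref{sec:fold} reduces the theorem to them.

\subsection{Products of linear spheres}\label{sec:linear}

\begin{proposition}\label{prop:linear}
Let $V=V_1\oplus\dots\oplus V_r$ with $r\geq1$ and $\dim V_i\geq2$. Let $\Gamma\subset\operatorname{Isom}(\R^a)\times\prod_i\mathrm O(V_i)$ be discrete and cocompact. Assume that $\Gamma$ is generated by rotations of $\R^a\times V$, each acting on $\R^a$ as the identity or as a reflection. Set
$$B=\Big(\R^a\times\prod_iS(V_i)\Big)\Big/\Gamma,\qquad n=\dim B.$$
If $n\geq2$ and $H^p(B,\Q)=0$ for $0<p<n$, then $B$ is a closed PL manifold with the integral cohomology of $S^n$.
\end{proposition}

\begin{proof}
\textbf{Step I: stabilisers.} The image $W$ of $\Gamma$ in $\operatorname{Isom}(\R^a)$ is a discrete cocompact reflection group. Its fundamental chamber $P$ is a product of simplices. When a Coxeter group is generated by a set of reflections, every reflection is conjugate to a member of that set, as one sees in the abelianisation. So each simple reflection $s$ lifts to a rotation $\tilde s\in\Gamma$. This lift acts on exactly one summand $V_{i(s)}$ non-trivially, and does so as a reflection.

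Let $F$ be the normal subgroup generated by those rotations in $\Gamma$ which act trivially on $\R^a$. A product of two linear reflections, and any power of it, is a rotation or the identity. It follows that the $\tilde s$ satisfy the Coxeter relations modulo $F$, and so define a section $W\to\Gamma/F$. For the same reason, two rotations lifting the same reflection of $W$ agree modulo $F$. The image of the section therefore contains every generator, and $\Gamma/F=W$.

We conclude that the stabiliser $\Gamma_x$ of a point $x\in P$ is generated by $F$ and the lifts $\tilde s$ for which $s(x)=x$. It is a finite group generated by rotations, and hence so is the stabiliser of every point of $\R^a\times V$. At a point of $\R^a\times\prod_iS(V_i)$ the stabiliser fixes the radial directions. Theorem~\ref{thm:lange} shows that $B$ is a closed PL manifold.

\textbf{Step II: coordinate subspaces.} For $I\subset\{1,\dots,r\}$ set
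$$V_I=\bigoplus_{i\in I}V_i,\qquad U_I=(\R^a\times V_I)/\Gamma.$$
The fibre of $U_I\to P$ over $x$ is $V_I/\Gamma_x$. The group $\Gamma_x$ acts on $V_I$ through a group generated by reflections and rotations, so this fibre is a Euclidean space or a half-space. A half-space has no compactly supported cohomology.

If an element of $F$ acts on $V_I$ as a reflection, then all fibres are half-spaces and $H_c^*(U_I)=0$. Otherwise $F$ preserves the orientation of $V_I$. Let $P_I$ be the union of the facets of $P$ whose reflection $s$ has $i(s)\in I$. The fibres over $P_I$ are half-spaces, while the preimage of $P\setminus P_I$ is $(P\setminus P_I)\times V_I/F$. Thus
\begin{equation}\label{eq:Hc}
H_c^q(U_I)\cong H_c^{q-\dim V_I}(P\setminus P_I).
\end{equation}
Deleting some, but not all, facets from a simplex leaves a space with no compactly supported cohomology. So \eqref{eq:Hc} vanishes unless each simplex factor of $P$ contributes to $P_I$ either all of its facets or none.

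In that remaining case, let $\R^{a'}$ be the factor of $\R^a$ spanned by the simplices which contribute all of their facets. Both $F$ and every $\tilde s$ preserve the volume form of $\R^{a'}\times\prod_{i\in I}S(V_i)$. By \eqref{eq:P}, the set $I$ is then empty or everything. For $I$ empty, \eqref{eq:Hc} gives a single copy of $\Z$ in degree $0$. For $I=\{1,\dots,r\}$ it gives a single copy of $\Z$ in degree $a+\dim V=n+r$.

\textbf{Step III: conclusion.} Deleting from $(\R^a\times V)/\Gamma$ all the $U_I$ with $|I|<r$ leaves $B\times\R_{>0}^r$. The Mayer--Vietoris spectral sequence of these closed subsets reads
$$E_1^{p,q}=\bigoplus_{|I|=r-p}H_c^q(U_I)\ \Longrightarrow\ H_c^{p+q}(B\times\R^r)=H^{p+q-r}(B).$$
Its only non-zero terms are copies of $\Z$ in total degrees $r$ and $n+r$. Since $n\geq2$, there are no non-zero differentials.
\end{proof}

\subsection{Real linear systems}\label{sec:real}

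\begin{proposition}\label{prop:real}
Let $\Sigma$ be $\R^2$ or $S^2$. Let $K$ be a discrete group of isometries of $\Sigma$ which contains no reflection, and for which $\Sigma/K$ is homeomorphic to $\mathbb{RP}^2$. For $m\geq2$ set
$$\Gamma=\ker(K^m\to K^{\mathrm{ab}})\rtimes\fS_m,$$
where the map is multiplication. Then $\Sigma^m/\Gamma$ is PL homeomorphic to $S^{2m}$.
\end{proposition}

\begin{proof}
Let $c_1,\dots,c_s$ be the cone points of $\Sigma/K$, of orders $k_1,\dots,k_s$. The orbifold Euler characteristic is non-negative, so $s\leq2\leq m$. The presentation
$$K=\langle b,x_1,\dots,x_s\mid x_i^{k_i},\ b^2x_1\cdots x_s\rangle$$
shows that $|K^{\mathrm{ab}}|=2k_1\cdots k_s$.

Identify $\Sigma/K$ with the quotient of $\mathbb{CP}^1$ by the free involution $[x:y]\mapsto[-\bar y:\bar x]$. A point of $\Sym^m(\Sigma/K)$ is then an invariant effective divisor of degree $2m$. Hence $\Sym^m(\Sigma/K)=\mathbb P(W)$, where $W\cong\R^{2m+1}$ is the space of binary forms $p$ of degree $2m$ with $p(x,y)=\overline{p(-\bar y,\bar x)}$.

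Evaluation at vectors representing the $c_i$ is a real linear map $W\to\C^s$. Its kernel consists of the multiples of a fixed form of degree $2s$, and has dimension $2(m-s)+1$. We may therefore write $W=\C^s\oplus\R^{2(m-s)+1}$, so that the divisors containing $c_i$ form the locus $L_i\subset\mathbb P(W)$ where the $i$th complex coordinate vanishes. Put $L=\bigcup_iL_i$.

The map $\Sigma^m/\Gamma\to\mathbb P(W)$ is the quotient by $K^{\mathrm{ab}}$. The stabiliser in $K^{\mathrm{ab}}$ of the class of $(p_1,\dots,p_m)$ is generated by the images of the stabilisers $K_{p_j}$. So the map is an unbranched cover away from $L$, and the monodromy around $L_i$ has order dividing $k_i$.

Compare this with
$$S^{2m}\longrightarrow\mathbb P(W),\qquad(u_1,\dots,u_s,w)\longmapsto[u_1^{k_1}:\dots:u_s^{k_s}:w].$$
The fundamental group of the complement of $\{u_1\cdots u_s=0\}$ in $S^{2m}$ is normally generated by meridians. These map to the $k_i$th powers of meridians of the $L_i$. Away from $L$ the second cover therefore factors through the first. Both are connected of degree $2k_1\cdots k_s$, so they are isomorphic there. In both spaces the preimage of $L$ is nowhere dense and does not locally separate. By the uniqueness of branched completions \cite{Fox}, the isomorphism extends to a semialgebraic homeomorphism $S^{2m}\cong\Sigma^m/\Gamma$.
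\end{proof}

\subsection{Folding}\label{sec:fold}
For an isometry $k$ of a space $\Sigma$, we write $k_i$ for the isometry of a product which acts by $k$ on the $i$th factor and trivially elsewhere.

\begin{lemma}\label{lem:fold}
Let $\Sigma=S(U\oplus\R)$, let $r$ be the reflection $(u,h)\mapsto(u,-h)$, and let $R$ be the group generated by the isometries $r_ir_j$ of $\Sigma^m$. There is a semialgebraic homeomorphism
$$\Sigma^m/R\cong S(U^m\oplus\R),$$
under which $(\mathrm O(U)\times\mathrm O(1))^m\rtimes\fS_m$ acts orthogonally.
\end{lemma}

\begin{proof}
The map $(u_i,h_i)_i\mapsto(u_1,\dots,u_m,h_1\cdots h_m)$ is equivariant for the evident orthogonal action on $U^m\oplus\R$. It identifies $\Sigma^m/R$ with
$$\Big\{(u,h)\ :\ |u_i|\leq1\text{ for all }i,\quad h^2=\prod_i(1-|u_i|^2)\Big\}.$$
Along a ray from the origin, $h^2$ is non-decreasing. If $u\neq0$ on the ray, the product decreases strictly from $1$ to $0$, and if $u=0$ the equation is $h^2=1$. So each ray meets this set exactly once, and radial projection gives the homeomorphism.
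\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Write $B=M/\Gamma$. The space $M$ is simply connected and $\Gamma$ is generated by elements with fixed points, so $B$ is simply connected \cite{Arm}. It suffices to reduce to Proposition~\ref{prop:linear} or to Proposition~\ref{prop:real}.

\textbf{Step I: removing type (a).} Let $N_j\subset\Gamma$ be the subgroup of elements supported on the factor $\Sigma_j$. It preserves orientation. If $N_j$ contains a rotation, then $\Sigma_j/N_j$ is a two-sphere. Replace every such factor by this quotient, and choose round metrics invariant under the residual group. Elements of types (b) and (c) keep their type, since an orientation-reversing isometry of $S^2$ with a fixed point is a reflection.

We may thus assume that $N_j$ is trivial for each spherical factor, and is a lattice of translations for each Euclidean factor. In particular, $\Gamma$ has no elements of type (a).

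\textbf{Step II: orbits of factors.} Let $O\subset J$ be a $\Gamma$-orbit. The elements of type (c) define a connected graph on $O$. Use a spanning tree to identify all factors in $O$ with a single space $\Sigma_O$. Then $\Gamma$ contains the group $\fS_O$ of permutations of these factors, and
$$\Gamma=\Gamma_0\rtimes\prod_O\fS_O,$$
where $\Gamma_0$ preserves every factor. An element of type (c) is the product of a transposition $(i\,j)$ and an element $k_ik_j^{-1}$. So $\Gamma_0$ is generated by these elements $k_ik_j^{-1}$ together with the elements of type (b). Each of these generators is supported on at most two factors.

Let $K_O$ be the projection of $\Gamma_0$ to one factor in $O$, and write $N_O$ for its normal subgroup $N_j$. Neither depends on $j\in O$. Taking a commutator gives the following rule.
\begin{equation}\label{eq:C}
\parbox{0.8\textwidth}{If the supports of two elements of $\Gamma_0$ meet only in $j$, then their $j$th components commute modulo $N_j$.}
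\end{equation}

Suppose $|O|\geq2$. Call a reflection $r\in K_O$ \textit{foldable} if it is central modulo $N_O$, and $r_ir_{i'}\in\Gamma$ for all $i,i'\in O$. We claim that
\begin{equation}\label{eq:F}
\text{if $r_is_j\in\Gamma$ has type (b), with $i\in O$ and $\{i,j\}\neq O$, then $r$ is foldable.}
\end{equation}
Indeed, choose $i'\in O\setminus\{i,j\}$. Conjugating by $(i\,i')$ gives $r_{i'}s_j\in\Gamma$, and so $r_ir_{i'}\in\Gamma$. Conjugating by $\fS_O$ gives all other pairs. Now take a generator of $\Gamma_0$ whose support contains $i$. Its support meets one of $\{i,j\}$ and $\{i,i'\}$ only in $i$. By \eqref{eq:C}, its $i$th component commutes with $r$ modulo $N_O$. This proves \eqref{eq:F}.

If $O\neq J$, then some element of type (b) has exactly one of its two factors in $O$. Otherwise $\Gamma$ would preserve the volume form of $\Sigma_O^O$, against \eqref{eq:P}. So every orbit $O\neq J$ with $|O|\geq2$ has a foldable reflection.

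\textbf{Step III: the case with no fold.} Suppose that $J=O$ is a single orbit with no foldable reflection. Put $m=|O|$, $\Sigma=\Sigma_O$, and $K=K_O$. Since $n\geq5$, we have $m\geq3$. By \eqref{eq:F} there are no elements of type (b). Thus $\Gamma_0$ is generated by the elements $k_ik_j^{-1}$, with $k$ running over a generating set of $K$. Since
$$[k_1k_2^{-1},\,l_1l_3^{-1}]=[k,l]_1,$$
it follows that $\Gamma_0=\ker(K^m\to K^{\mathrm{ab}})$. Any reflection in $K$ would now be foldable, so $K$ has none, and $\Sigma/K$ is a closed surface.

A $K$-invariant parallel form on $\Sigma$, summed over the factors, is $\Gamma$-invariant. By \eqref{eq:P} there is no non-zero such form of degree one or two. Hence $\Sigma/K$ has $b_1=b_2=0$, and is $\mathbb{RP}^2$. Proposition~\ref{prop:real} proves the theorem in this case.

From now on every orbit of size at least two has a foldable reflection. We will divide each $\Sigma_O^O$ by normal subgroups of $\Gamma$ supported on it. The result will be a product of Euclidean spaces and of spheres with orthogonal actions.

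\textbf{Step IV: orbits of size at least two.} Let $r\in K_O$ be foldable. If $\Sigma_O=S^2$, then $r$ is central in $K_O$. The subgroup generated by the $r_ir_{i'}$ is normal in $\Gamma$, and Lemma~\ref{lem:fold} replaces $\Sigma_O^O$ by one linear sphere.

If $\Sigma_O=\R^2$, then the linear part of $K_O$ commutes with that of $r$. So $K_O$ preserves each factor of a decomposition $\Sigma_O=\R_x\times\R_y$ in which $r(x,y)=(x,-y)$. Divide each copy of $\R_y$ by the translations in $N_O$ which are parallel to it. This gives a circle on which $r$ commutes with $K_O$. Lemma~\ref{lem:fold} then replaces $\R_y^O$ by one linear sphere.

It remains to treat $\R_x^O$. If some reflection of $\R_x$ is foldable, fold $\R_x^O$ in the same way. If none is, then by \eqref{eq:F} an elementary element which acts non-trivially on $\R_x^O$ is supported in $O$. Moreover, either it has type (c), or it has type (b) and $|O|=2$. There are two possibilities.
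\begin{enumerate}[leftmargin=*]
\item We have $|O|=2$, and some elementary element is a half-turn of the plane $\R_x^O$ and is trivial elsewhere. Divide this plane by the subgroup supported on it. The quotient is a two-sphere, on which we linearise the residual action.
\item Every elementary element acts on $\R_x^O$ trivially or as a reflection. Retain $\R_x^O$ as a Euclidean factor. An elementary element which moves this factor moves no other retained Euclidean factor.
\end{enumerate}

\textbf{Step V: orbits of size one.} A sphere is left unchanged, and a line is divided by $N_j$ to give a circle. Now let $\Sigma_j$ be a plane. The group acting on it is generated by the components of elements of type (b). If the linear parts of these reflections all commute, the plane is a product of two invariant lines. Divide each line by a lattice to give a circle.

Otherwise retain $\Sigma_j$ as a Euclidean factor. Choose two of the reflections whose linear parts do not commute. No linear reflection of the plane commutes with both. By \eqref{eq:C}, all elements of type (b) which involve $j$ therefore have the same second factor $j'$. Since the set of these elements is invariant under conjugation, $\{j'\}$ is an orbit. If $\Sigma_{j'}$ were also retained, then the same argument would apply to $j'$, and $\Gamma$ would preserve the volume form of $\Sigma_j\times\Sigma_{j'}$. As $n\geq5$, this contradicts \eqref{eq:P}.

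\textbf{Step VI: conclusion.} We have written $B$ as a quotient of $\R^a\times\prod_iS(V_i)$ by a discrete group of isometries, where $\R^a$ is the product of the retained Euclidean factors. Each elementary element acts on $\R^a$ trivially or as a reflection. It still preserves orientation, and its fixed locus has codimension at most two. It therefore extends to a rotation, or to the identity, of $\R^a\times\bigoplus_iV_i$.

By Proposition~\ref{prop:linear}, the space $B$ is a closed PL manifold with the cohomology of $S^n$. It is simply connected and $n\geq5$, so it is a PL sphere.
\end{proof}

\section{Tropicalising Calabi--Yau product quotients}\label{sec:alg}

Let $X$ be a maximally degenerate Calabi--Yau manifold of dimension $n$, birational to $Y/G$ with $Y=\prod_jY_j$ as in the introduction. By Proposition~\ref{prop:facts},
$$\Sk(X)\cong\Big(\prod_j\Sk(Y_j)\Big)\Big/G.$$
Comparing dimensions, each $Y_j$ is maximally degenerate. Choose flat or round metrics on the $\Sk(Y_j)$ for which $G$ acts by isometries. Let $M$ be the universal cover of $\Sk(Y)$ and let $\Lambda$ be its lattice of deck transformations. Let $\Gamma$ be the group of all lifts to $M$ of elements of $G$. Then $\Sk(X)\cong M/\Gamma$.

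\subsection{Inertia groups}
Suppose an automorphism $g$ of finite order fixes a point $y$, and acts on the cotangent space with eigenvalues $\exp(2\pi i\theta_k)$, where $0\leq\theta_k<1$. The \textit{age} of $g$ at $y$ is $\sum_k\theta_k$.

\begin{lemma}\label{lem:age}
The group $G$ is generated by elements which have age one at some fixed point.
\end{lemma}

\begin{proof}
Work over the algebraic closure of $\Bbbk$. The variety $X$ is smooth and simply connected. By purity of the branch locus, $G$ is generated by the inertia groups of the divisorial valuations $w$ of the function field of $Y$ which lie over prime divisors of $X$.

Fix such a valuation, with value group $\Z$ and ramification index $e>1$. Its inertia group is generated by an element $g$ which acts trivially on the residue field, and multiplies a uniformiser by $\zeta=\exp(2\pi i/e)$ to first order. The volume form $\omega$ of $Y$ is pulled back from a nowhere vanishing form on $X$. It therefore has order $e-1$ along $w$.

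The centre of $w$ on $Y$ is fixed pointwise by $g$. At a closed point $y$ of this centre, choose local parameters $x_1,\dots,x_n$ with $g^*x_k=\zeta^{a_k}x_k$ and $0\leq a_k<e$. Then $w(x_k)\geq0$ and $w(x_k)\equiv a_k\pmod e$, so $w(x_k)\geq a_k$. Up to a unit,
$$\omega=x_1\cdots x_n\,\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n},$$
and the logarithmic form has at worst a simple pole along $w$. Hence $e-1\geq\sum_ka_k-1$, so the age is at most one. It is an integer because $g$ preserves $\omega$, and it is positive because $g\neq1$.
\end{proof}

\subsection{Generation by elementary isometries}

\begin{proposition}\label{prop:generate}
The space $M/\Gamma$ is a tropical product quotient.
\end{proposition}

\begin{proof}
Let $g\in G$ have age one at $y$. We first show that its action on $\Sk(Y)$ lifts to an elementary isometry of $M$, or to the identity.

Consider a cycle of length $l$ in the permutation of the factors. Let these factors have dimension $d$, and let $\alpha$ be the age of $g^l$ on one of them. Each exponent $\theta$ of $g^l$ gives the exponents $(\theta+k)/l$ of $g$, for $0\leq k<l$. The cycle therefore contributes
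$$\alpha+\frac{d(l-1)}2$$
to the age. If $l>1$, then $d=2$ by hypothesis. This forces $l=2$ and $\alpha=0$, and forces $g$ to be trivial on all other factors. In this case $g$ is an involution exchanging two surfaces.

Now suppose $g$ preserves every factor. By Lemma~\ref{lem:factor}(1), each factor on which $g$ is non-trivial contributes a positive multiple of $1/2$. So either $g$ acts on a single surface and preserves its volume form, or it acts on two factors and negates both volume forms. By Lemma~\ref{lem:factor}(2), it fixes a point in the skeleton of each factor. Lift $g$ to $M$ so that the lift has a fixed point. By Lemma~\ref{lem:factor}(1), this lift is trivial or of type (a) in the first case, and of type (b) in the second. Lifting an involution which exchanges two surfaces in the same way gives type (c).

Let $\Gamma'$ be the normal subgroup generated by the elementary elements of $\Gamma$. Lemma~\ref{lem:age} now gives $\Gamma'\Lambda=\Gamma$.

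For $N\geq1$, let $Y\to Y$ be multiplication by $N$ on each abelian factor and the identity on each K3 factor. Let $G_N$ be the finite group of all lifts of elements of $G$ along this map. Then $Y/G_N=Y/G$ is another presentation of $X$ as a product quotient. The corresponding skeleton is $M/N\Lambda$, on which $G_N$ acts through $\Gamma/N\Lambda$. The argument above gives $\Gamma'\cdot N\Lambda=\Gamma$. Thus $\Gamma/\Gamma'$ is a finitely generated abelian group which is divisible, and so is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Proposition~\ref{prop:facts}(4), we have $H^p(\Sk(X),\Q)=0$ for $0<p<n$. Apply Proposition~\ref{prop:generate} and Theorem~\ref{thm:top}.
\end{proof}

\section{Calabi--Yau factors of Hilbert schemes}\label{sec:hilb}

\subsection{Enriques surfaces}

\begin{proof}[Proof of Theorem~\ref{thmB} in the Enriques case]
Let $Y$ be the K3 cover of $S$, with covering involution $\sigma$. The universal cover $X_m(S)$ of $S^{[m]}$ is birational to $Y^m/G$, where $G$ is generated by $\fS_m$ and the elements $\sigma_i\sigma_j$. Maximality gives $\Sk(Y)=S^2$. By Lemma~\ref{lem:factor}(1), the involution $\sigma$ reverses its orientation, so is conjugate to the antipodal map or to a reflection.

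In the first case apply Proposition~\ref{prop:real} with $K=\{\pm1\}$. In the second, Lemma~\ref{lem:fold} gives
$$\Sk(X_m(S))\cong S\big((\R^2)^m\oplus\R\big)/\fS_m.$$
Transpositions act as rotations, so this is a PL sphere by Theorem~\ref{thm:lange}.
\end{proof}

\subsection{Bielliptic surfaces}
For an abelian group $E$, write $E_0^m\subset E^m$ for the kernel of the summation map.

\begin{lemma}\label{lem:biell}
A bielliptic surface $S$ can be written as $(E\times F)/H$, where $E$ and $F$ are elliptic curves and $H$ is a finite abelian group, so that the following hold.
\begin{enumerate}[leftmargin=*]
\item The group $H$ acts on $E$ by translations, and acts on $F$ faithfully.
\item The manifold $X_m(S)$ is birational to $(E_0^m\times F^m)/G$, where $G=\ker(H^m\to H)\rtimes\fS_m$.
\item If $j(F)\neq0,1728$, then $H$ acts on $F$ as $\{\pm1\}\times F[2]$ for a suitable origin.
\end{enumerate}
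\end{lemma}

\begin{proof}
Identify the algebraic closure of $\Bbbk$ abstractly with $\C$. Then $S=\C^2/\pi$, where $\pi$ acts by maps $(x,y)\mapsto(x+a,\lambda y+b)$ and $\lambda$ is not always $1$. The commutator subgroup $\Lambda_F=[\pi,\pi]$ is a lattice of translations in $y$. Let $\Lambda_E\subset\pi$ be the lattice of translations in $x$. Set
$$E=\C/\Lambda_E,\qquad F=\C/\Lambda_F,\qquad H=\pi/(\Lambda_E\oplus\Lambda_F).$$
This gives (1).

The fundamental group of $S^{[m]}$ is $\pi^{\mathrm{ab}}$ \cite[Section 6]{Bea}. Its universal cover $\C\times X_m(S)$ is therefore a resolution of the quotient of $\C^{2m}$ by $\ker(\pi^m\to\pi^{\mathrm{ab}})\rtimes\fS_m$. The function $\sum_jx_j$ descends to this quotient, and has compact connected fibres. The fibre over zero is thus bimeromorphic to $X_m(S)$. Since $\Lambda_E$ injects into $\pi^{\mathrm{ab}}$, this fibre is the variety in (2).

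Under the hypothesis of (3), the group $\pi$ acts on the $y$-line through $\Lambda\rtimes\{\pm1\}$ for some lattice $\Lambda$. Then $\Lambda_F=2\Lambda$, and (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB} in the bielliptic case]
Maximality forces $E$ and $F$ to be Tate curves, so Lemma~\ref{lem:biell}(3) applies. Write $T=\Sk(E)$ and $C=\Sk(F)$ for their skeleta, which are circles. Let $D$ be the image of $H$ in the isometry group of $T\times C$. Then
$$B:=\Sk(X_m(S))\cong(T_0^m\times C^m)/\overline G,\qquad\overline G=\ker(D^m\to D)\rtimes\fS_m.$$
The group $D$ acts on $T$ by two-torsion translations. If it contains the half-translation of $T$ alone, we may replace $T$ by $T/T[2]$, and $D$ by its image, without changing $B$. So we may assume that $D$ acts faithfully on $C$. In coordinates $T=\R/\Z$ and $C=\R/2\Z$, we then have $D=\langle r,s\rangle\cong(\Z/2)^2$, with
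$$r(x,y)=(x+\epsilon,-y),\qquad s(x,y)=(x+\delta,1-y),\qquad\epsilon,\delta\in\{0,\tfrac12\}.$$

\textbf{Step I: $B$ is a manifold.} Each point of $T\times C$ has stabiliser $1$, $\langle r\rangle$, or $\langle s\rangle$ in $D$. Up to conjugacy, a point stabiliser in $D^m\rtimes\fS_m$ is a product of wreath products of these groups with symmetric groups. Its intersection with $\overline G$ consists of the elements involving an even number of copies of $r$ and an even number of copies of $s$. This intersection is generated by transpositions and by elements $r_ir_j$ and $s_is_j$. All of these act as rotations on the tangent space to $T_0^m\times C^m$.

By Theorem~\ref{thm:lange}, the space $B$ is a closed PL manifold. Its dimension $2m-1$ is odd, so it suffices to show that it is a homotopy sphere.

\textbf{Step II: the case that $\epsilon$ or $\delta$ vanishes.} By symmetry assume $\epsilon=0$. Adjoining the reflection $r_1$ to $\overline G$ gives a group $\widehat G$ containing $\overline G$ with index two. Put $Q=(T_0^m\times C^m)/\widehat G$.

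As in Step I, the point stabilisers in $\widehat G$ are generated by reflections and rotations. They contain a reflection exactly when they are not contained in $\overline G$. Thus $Q$ is a compact manifold with boundary, and $B\to Q$ is two-to-one over the interior and one-to-one over the boundary.

The group $\widehat G$ contains every $r_j$. The quotient $C/\langle r\rangle$ is an interval, on which $s$ acts by reflection in the midpoint. Contracting each interval to its midpoint retracts $Q$ onto
$$(T/\langle\delta\rangle)_0^m/\fS_m,$$
which is a simplex \cite{Mor}. So $Q$ is contractible. The double cover of its interior is trivial, and $B$ is the double of $Q$. By Lefschetz duality $\partial Q$ is a homology sphere. The theorems of van Kampen and Mayer--Vietoris now show that $B$ is a homotopy sphere.

\textbf{Step III: the case $\epsilon=\delta=1/2$.} Now $D$ acts freely. Identify $(T\times C)/\langle rs\rangle$ with the elliptic curve $\mathcal E=\C/(\Z+i\Z)$. Then $r$ induces the free antiholomorphic involution $\iota(z)=\bar z+1/2$, whose quotient is a Klein bottle.

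A point of $\Sym^m(\mathcal E/\iota)$ is an invariant divisor $\sum_j([z_j]+[\iota z_j])$. Writing $z_j=x_j+iy_j$, the sum of this divisor in the group law is $2\sum_jx_j+m/2$. The effective divisors of degree $2m$ and sum $m/2$ form a complete linear system $\mathbb{CP}^{2m-1}$. On it $\iota$ acts as an antiholomorphic involution with a fixed point, so with fixed locus $\mathbb{RP}^{2m-1}$. Setting $Z=\{2\sum_jx_j=0\}\subset(T\times C)^m$, we obtain
$$Z/(D^m\rtimes\fS_m)\cong\mathbb{RP}^{2m-1}.$$
All point stabilisers lie in $\overline G$, so $Z/\overline G\to\mathbb{RP}^{2m-1}$ is an unbranched cover of degree four. It has two components, exchanged by $r_1$, and one of them is $B$. Hence $B$ is a connected double cover of $\mathbb{RP}^{2m-1}$, and is a sphere.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Moduli of sheaves and iterated Kummer constructions}

\begin{example}
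Consider a positive-dimensional moduli space of stable sheaves on an Enriques surface, with primitive Mukai vector of odd rank and generic polarisation. It is birational to a Hilbert scheme of points \cite{NY}. In dimension at least four, Theorem~\ref{thmB} shows that its universal cover has a spherical skeleton whenever that cover is maximally degenerate.
\end{example}

\begin{example}
Cynk and Hulek \cite{CH} construct Calabi--Yau manifolds by resolving $(E_1\times\dots\times E_n)/(\Z/2)^{n-1}$, where the group acts by even sign changes. When the $E_j$ are Tate curves, the argument of Section~\ref{sec:trop} reduces to one application of Lemma~\ref{lem:fold} with $U=\R$. It presents the skeleton as the double of an $n$-cube.
\end{example}

\subsection{Two degenerations of one bielliptic family}

\begin{example}
Let $E=\mathbb G_m/t^{2\Z}$, let $F$ be any Tate curve, and let $S$ be the quotient of $E\times F$ by $(z,w)\mapsto(\tau z,w^{-1})$.

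For $\tau=-1$ the translation is invisible on the skeleton of $E$. Then $\epsilon=\delta=0$, the surface $(T\times C)/D$ is an annulus, and $\Sk(X_m(S))$ is the double of a contractible manifold.

For $\tau=t$ we have $\epsilon=\delta=1/2$. The surface is a Klein bottle, and $\Sk(X_m(S))$ is the double cover of a real linear system. Both cases of the bielliptic argument therefore occur within a single deformation class.
\end{example}

\end{document}
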